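\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
{\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\Z}{{\mathscr Z}}
\newcommand{\M}{{\mathscr M}}
\renewcommand{\O}{{\mathscr O}}
\renewcommand{\L}{{\mathscr L}}
\renewcommand{\P}{{\mathscr P}}
\newcommand{\LL}{{\mathbb L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
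\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\MC}{MC}

\title{Global algebraic Kuranishi charts of optimal amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that, in characteristic zero, every quasi-projective derived scheme of finite presentation is the Maurer-Cartan locus of one algebraic bundle of curved $L_\infty[1]$-algebras on a smooth quasi-projective variety. The amplitude of the bundle is that of the cotangent complex. In particular, a quasi-smooth quasi-projective derived scheme is globally the zero locus of a section of a vector bundle. The result extends to derived GIT quotient stacks. Parts of the proof parallel the finite-dimensional path spaces of Behrend, Liao and Xu, with algebraic sprays in place of geodesics. As applications, we obtain global charts for moduli of stable maps, Quot schemes, and moduli of semistable sheaves.
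\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence of global equations for derived moduli spaces in algebraic geometry. According to the hidden smoothness philosophy \cite{Kon}, a singular moduli space should be cut out of a smooth space by equations, relations among the equations, and so on, in a way that reproduces its deformation theory. For derived schemes of finite presentation this is true Zariski locally \cite[Theorem~4.1]{BBJ}. We ask whether finitely many such data suffice globally. The simplest case is the problem of finding a \emph{global Kuranishi chart}: is a quasi-smooth derived scheme the zero locus of one section of one vector bundle on a smooth variety?

In $C^\infty$-geometry, partitions of unity make global descriptions available \cite{Joy,Car}, and global charts for moduli of pseudo-holomorphic curves have become a basic tool \cite{AMS,HS}. Algebraic charts have been regarded as exceptional. Oh and Thomas describe them as rare. For a projective scheme with a perfect obstruction theory, they construct instead a global chart which is $C^\infty$, and holomorphic only to first order along the scheme \cite[Introduction, Theorem~2]{OT}. In higher amplitude, the resolutions of Ciocan-Fontanine and Kapranov \cite{CK} may have generators in infinitely many degrees. Their finite approximations to the derived Quot scheme have the wrong tangent complex in high degrees, as explained in \cite{BKS1}. Borisov, Katzarkov and Sheshmani \cite{BKS2} represent this derived scheme by a dg manifold with finitely many generators in each degree, a condition which does not bound the degrees. A related finite-dimensional construction for stable sheaves, depending on a truncation parameter, is given in \cite{BCHR}.

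We use the language of Behrend, Liao and Xu \cite{BLX}. An \emph{$L_\infty$-bundle of amplitude at most $n$} is a triple $(\M,L,\lambda)$, where $\M$ is a smooth scheme or algebraic stack, $L=L^1\oplus\ldots\oplus L^n$ is a graded vector bundle of finite rank, and $\lambda$ is an algebraic curved $L_\infty[1]$-structure on $L$. Thus $\lambda$ amounts to an $\O_\M$-linear differential on $\Sym L^\vee$. The relative derived spectrum of this algebra is the \emph{Maurer-Cartan locus} $\MC(\M,L,\lambda)$. For $n=1$ it is the derived zero locus of the section $\lambda_0$ of $L^1$.

A derived stack $\Z$ has \emph{amplitude at most $n$} if its cotangent complex has Tor-amplitude in $[-n,1]$. We call $\Z$ \emph{divisorial} if
\begin{items}
\item $\Z=[X/G]$ for a derived scheme $X$ and a reductive group $G$,
\item there are line bundles $\L_1,\ldots,\L_r$ on $\Z$, and sections of them over the classical truncation $t_0\Z$, whose non-vanishing loci in $t_0X$ are affine and cover $t_0X$.
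\end{items}
If the $\L_\alpha$ are positive powers of one line bundle, we call $\Z$ \emph{polarized}. A derived scheme is \emph{quasi-projective} if it carries a line bundle which is ample on its truncation. Such a scheme is polarized, with $G$ trivial. Our main result is as follows.

\begin{trivlist}
\item {\bf Theorem A} (Theorem~\ref{thm:main}) {\it Let $\Z$ be a divisorial derived stack of finite presentation and amplitude at most $n$, where $n\geq1$. Then $\Z$ is the Maurer-Cartan locus of an $L_\infty$-bundle of amplitude at most $n$ over a smooth divisorial stack $\M$. If $\Z$ is a quasi-projective derived scheme, then $\M$ can be taken to be a smooth quasi-projective variety.}
\end{trivlist}

The bound on the amplitude cannot be improved. For schemes, the hypothesis on line bundles is necessary for the existence of a chart on a smooth separated variety (Remark~\ref{rmk:sharp}). The case $n=1$ gives global algebraic Kuranishi charts. As far as we know, it is new even for classical projective local complete intersections. For moduli spaces we obtain:

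\begin{trivlist}
\item {\bf Theorem B} (Theorem~\ref{thm:moduli}) {\it Let $Y$ be a smooth projective variety. In every genus, the derived stack of stable maps to $Y$ is the zero locus of a section of a vector bundle on a smooth Deligne-Mumford stack. The derived Quot schemes of $Y$, and the derived stacks of semistable sheaves on $Y$, are Maurer-Cartan loci of $L_\infty$-bundles of finite amplitude.}
\end{trivlist}

Our method shares two features with the derived path spaces of \cite[Section~4]{BLX}. There, a path space is made finite-dimensional in two moves. Paths are replaced by short geodesics, which form a neighborhood of the zero section of a vector bundle and carry a tautological section. Homotopy transfer then removes an acyclic part of each fiber. Algebraic varieties have no connections in general, but both moves have substitutes. The proof has three stages.

First, we approximate $\Z$ to high order by an $L_\infty$-bundle of large amplitude. On one affine open set, homotopy transfer splits off its acyclic part. Differentiation with respect to the top remaining generators gives a family of commuting closed derivations. After multiplication by a high power of the equation of the boundary, these derivations extend globally. We call such a family a \emph{spray}.

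Second, a spray deforms the differential, with new variables $t$ as parameters. Over the chosen open set, the total space of the deformation has no cotangent cohomology in the top degree. In amplitude one, for example, local equations $f=0$ become $f+y^dt=0$, which define a smooth space where $y\neq0$. We repeat this for each open set and each degree. After a number of steps known in advance, a neighborhood of $t=0$ is smooth, up to an error in very negative degrees. We discard the error.

Third, we undo the deformations using path spaces of the parameter spaces. Each contributes one vector bundle with its tautological section. The result agrees with $\Z$ to high order, and obstruction theory shows that it is equivalent to $\Z$.

Several ideas are borrowed. Extending local sprays by twisting, and then composing them, is Gromov's device from Oka theory \cite[1.3, 3.5.B]{Gro}. The approximation is the usual process of killing cocycles \cite{CK,HA}. The local splitting is an equivariant algebraic form of the minimal model decomposition, for which see \cite{AT,BLX2}. The lifting of sections in Lemma~\ref{lem:presentation} has a counterpart for schemes in \cite{An2}.

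\subsection*{Notations and conventions}

The ground field $k$ is algebraically closed of characteristic zero. Varieties may be disconnected. The letter $G$ denotes a reductive group, and all representations are rational. A \emph{semi-invariant} is a vector on which $G$ acts by a character, called its weight.

Commutative differential graded algebras (cdgas) lie in degrees $\leq0$, and $\Spec$ is the derived spectrum. We represent affine derived $G$-schemes by cdgas with $G$-action. An equivariant morphism of derived schemes is a morphism of the quotient stacks over $BG$. A complex is \emph{$p$-connective} if $H^{-i}=0$ for $i<p$. We write $\tau_{\leq m}X$ for the Postnikov truncations of $X$, and $t_0X=\tau_{\leq0}X$. Brackets are graded commutators.

\section{Preliminaries}

\subsection{Truncations}

We use the following standard facts.
\begin{enumerate}[label=(D\arabic*), topsep=3pt, itemsep=3pt, parsep=0pt]
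\item\label{D1} If a map of cdgas $A\to B$ has $p$-connective cofiber, then $\LL_{B/A}$ is $p$-connective. The map is an equivalence if it is an isomorphism on $H^0$ and $\LL_{B/A}=0$ \cite[7.4.3.2, 7.4.3.4]{HA}.
\item\label{D2} If $B$ is homotopically of finite presentation over $k$, then $H^0(B)$ is finitely generated, each $H^{-i}(B)$ is a finite $H^0(B)$-module, and $\LL_B$ is perfect \cite[7.2.4.31, 7.4.3.18]{HA}.
\item\label{D3} The truncation $\tau_{\leq i}X'$ is a square-zero extension of $\tau_{\leq i-1}X'$ by $\pi_i[i]$, where $\pi_i=H^{-i}(\O_{X'})$. The obstruction to extending an equivariant morphism $f:\tau_{\leq i-1}X'\to X$ over it lies in the equivariant group $\Ext^1(f^*\LL_X,\pi_i[i])$. A compatible system of morphisms on all truncations defines a morphism $X'\to X$. See \cite[7.4.1]{HA} and \cite[1.4, 2.2.1, Appendix~C]{HAG}.
\end{enumerate}

Call a morphism of derived schemes \emph{$m$-open} if it induces an open immersion on $m$-truncations. This property is stable under composition. It is also stable under derived base change, because the $m$-truncation of a derived tensor product depends only on the $m$-truncations of the three algebras.

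\begin{lem}\label{lem:rigid}
Let $X$ and $X'$ be derived $G$-schemes of finite presentation whose cotangent complexes have Tor-amplitude in $[-n,0]$. Assume that $X$ is covered by $r\geq1$ invariant affine open sets with affine intersections. If $m\geq n+r$ and $\tau_{\leq m}X'\simeq\tau_{\leq m}X$ equivariantly, then $X'\simeq X$ equivariantly.
\end{lem}
\begin{pf}
We extend $\tau_{\leq m}X'\to X$ using \ref{D3}. For $i>m$, the obstruction lies in
$$H^{i+1}\big([t_0X/G],\ \LL_X^\vee|_{t_0X}\otimes\pi_i\big).$$
The coefficients have cohomology sheaves in degrees $0,\ldots,n$. Taking invariants is exact, so the \v Cech complex shows that quasi-coherent sheaves on $[t_0X/G]$ have no cohomology in degrees $\geq r$. Hence all obstructions vanish. We obtain an equivariant morphism $X'\to X$ which is an equivalence on $m$-truncations.

By \ref{D1}, the perfect complex $\LL_{X'/X}$ is $(m+1)$-connective. It has Tor-amplitude in $[-n-1,0]$, and $m\geq n+1$. So it is zero, and $X'\to X$ is an equivalence.
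\end{pf}

\subsection{Equivariant modules}

Let $\Lambda$ be a finitely generated commutative $G$-algebra. By a \emph{module} we mean a finite $\Lambda$-module with a compatible $G$-action. A module is \emph{free} if it has the form $W\otimes\Lambda$ for a finite-dimensional representation $W$. Since $G$ is reductive, a module which is projective over $\Lambda$ is projective in the equivariant sense, and is a direct summand of a free module.

Let $\bar K(\Lambda)$ be the Grothendieck group of projective modules, modulo the classes of free modules. Equivariant perfect complexes have classes in $\bar K(\Lambda)$, and these are additive in triangles. A projective module $P$ is \emph{stably free} if its class vanishes. Equivalently, $P\oplus(W\otimes\Lambda)\cong W'\otimes\Lambda$ for some $W$ and $W'$.

Let $S=\Lambda/J$ for an invariant ideal $J$. To \emph{shrink} $\Lambda$ around $S$ is to invert an invariant element of $1+J$.

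\begin{lem}\label{lem:shrink}
\begin{items}
\item A closed invariant subset of $\Spec\Lambda$ disjoint from $\Spec S$ can be removed by shrinking.
\item A map of projective modules which is an isomorphism modulo $J$ becomes an isomorphism after shrinking.
\item After shrinking, a stably free $S$-module lifts to a projective $\Lambda$-module.
\end{items}
\end{lem}
\begin{pf}
If $I$ is the ideal of the subset in (i), then $I+J=\Lambda$, and so $I^G+J^G=\Lambda^G$. This proves (i). For (ii), apply (i) to the support of the cokernel, and then to that of the kernel. For (iii), write the module as the kernel of a surjection $W'\otimes S\to W\otimes S$. Lift this map to $\Lambda$, make it surjective by (i), and take its kernel.
\end{pf}

Suppose that $\Lambda=R[1/x]$, where $R$ is a domain and $x\neq0$ is a semi-invariant. Then every shrinking has the form $R[1/y]$. Here $y\in xR$ is a semi-invariant which is invertible in $S$, and its weight is a positive power of the weight of $x$.

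A complex of projective modules is \emph{pointwise exact} in a given degree if its fiber at every closed point is exact there. Recall that if $P''\to P'\to P$ is pointwise exact at $P'$, then it is exact at $P'$, and $\coker(P'\to P)$ is projective.

\subsection{Presentations}

\begin{defn}
A \emph{presentation} of $\Z$ is an equivalence $\Z\simeq[X/G]$, together with semi-invariants $x_1,\ldots,x_r\in H^0(X,\O_X)$ whose non-vanishing loci $X_\alpha$ are non-empty, affine, and cover $X$. It is \emph{polarized} if the weights of the $x_\alpha$ are positive powers of one character. We write $S_\alpha=H^0(X_\alpha,\O_X)$.
\end{defn}

The intersections of the $X_\alpha$ are affine. If $F$ is a vector bundle of rank $\rho$ on $\Z$, we obtain another presentation by replacing $X$ with the frame bundle of $F$, and $G$ with $G\times GL_\rho$. This preserves $r$ and the property of being polarized.

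\begin{lem}\label{lem:presentation}
A non-empty divisorial derived stack has a presentation. If the stack is polarized, it has a polarized presentation.
\end{lem}
\begin{pf}
Pass to the frame bundles of the $\L_\alpha$, or of the single line bundle in the polarized case. The given sections become semi-invariant functions on $t_0X$. Let $x$ be one of them. It suffices to lift a power of $x$ to $H^0(X,\O_X)$, since complete reducibility then provides a semi-invariant lift.

Suppose that a power $x'$ of $x$ has been lifted to $\tau_{\leq i-1}X$. The square-zero extension in \ref{D3} is classified by a derivation, so the connecting map
$$\delta:H^0(\tau_{\leq i-1}X,\O)\longrightarrow H^{i+1}(t_0X,\pi_i)$$
is a derivation. The target vanishes after inverting $x$, because the non-vanishing locus of $x$ is affine. Thus $\delta(x'^{\,p})=p\,x'^{\,p-1}\delta(x')=0$ for large $p$, and $x'^{\,p}$ lifts to $\tau_{\leq i}X$. Finally, the \v Cech complex of the cover by $r$ affine sets shows that $H^0(X,\O)\to H^0(\tau_{\leq r}X,\O)$ is surjective.
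\end{pf}

\section{Linear models}

\subsection{Models and their cotangent complexes}

\begin{defn}
A \emph{model of length at most $N$} is a $G$-cdga $(A,Q)$ with underlying graded algebra
$$A=\Sym(E_0\oplus\ldots\oplus E_N),$$
where $E_i$ is a finite-dimensional representation placed in degree $-i$. We write $R=A^0=\Sym E_0$. The \emph{skeleton} $A_{\leq p}$ is the dg subalgebra generated by $E_0,\ldots,E_p$.
\end{defn}

A model is thus an equivariant $L_\infty$-bundle over an affine space. The algebras $A_{\leq p}$ and $A$ agree in degrees $\geq-p$, so they have the same $H^{-i}$ for $i<p$.

For an $H^0(A)$-algebra $S$, the complex $\LL_A\otimes_AS$ is represented by
$$\Omega(A,S):\qquad E_N\otimes S\xrightarrow{\ \partial\ }\ldots\xrightarrow{\ \partial\ }E_1\otimes S\xrightarrow{\ \partial\ }E_0\otimes S.$$
We index this complex homologically. For $i\geq1$, the map $\partial:E_{i+1}\otimes S\to E_i\otimes S$ comes from the part $\partial:E_{i+1}\otimes R\to E_i\otimes R$ of $Q$ which is linear in the generators of negative degree. The last map sends $e$ to the de Rham differential of $Qe\in R$. Put
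$$P_j(A,S)=\coker\big(E_{j+1}\otimes S\to E_j\otimes S\big).$$
If $\Omega(A,S)$ is pointwise exact in degrees $j<i<N$, where $j\leq N-2$, then the modules $P_j,\ldots,P_{N-1}$ are projective. They fit into exact sequences
\begin{equation}\label{eq:syzygy}
0\to P_{i+1}\to E_i\otimes S\to P_i\to0\qquad(j\leq i\leq N-2).
\end{equation}
Hence all of them are stably free if one of them is.

\subsection{Approximation by models}

\begin{prop}\label{prop:approx}
Let $\Z$ be a connected divisorial derived stack of finite presentation and amplitude at most $n$. Then $\Z$ has a presentation $(X,G,x_\alpha)$, polarized if $\Z$ is, with the following property. For every $N\geq n+2$ there are a model $A$ of length at most $N$, an equivariant morphism $X\to\Spec A$, and semi-invariants in $R$ lifting the $x_\alpha$ and denoted by the same letters, such that for every $\alpha$:
\begin{items}
\item $X_\alpha\to\Spec A[1/x_\alpha]$ is an equivalence on $(N-1)$-truncations;
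\item $\Omega(A,S_\alpha)$ is pointwise exact in degrees $n<i<N$;
\item $P_n(A,S_\alpha)$ is stably free.
\end{items}
\end{prop}
\begin{pf}
We first obtain (i) and (ii) for an arbitrary presentation. Note that $\LL_X$ has Tor-amplitude in $[-n,0]$. Let $B$ be a $G$-cdga representing the connective cover of $R\Gamma(X,\O_X)$. As $X$ is quasi-compact and quasi-separated, we have $X_\alpha\simeq\Spec B[1/x_\alpha]$.

Choose a finite-dimensional subrepresentation $E_0\subset H^0(B)$ which contains the $x_\alpha$ and the numerators of algebra generators of every $S_\alpha$. Lift it to $B^0$. The fiber of $\Sym E_0\to B$ becomes $0$-connective after inverting any $x_\alpha$.

Suppose that $A$ has length at most $j$, and that the fiber $I$ of $A\to B$ becomes $j$-connective after inverting any $x_\alpha$. By \ref{D2}, each $H^{-j}(I)[1/x_\alpha]$ is finite over $R[1/x_\alpha]$. Choose a finite-dimensional subrepresentation $E_{j+1}\subset H^{-j}(I)$ which generates all these modules. By complete reducibility, it is represented by equivariant maps $z:E_{j+1}\to A^{-j}$ and $b:E_{j+1}\to B^{-j-1}$, where $z(e)$ is a cocycle and $b(e)$ bounds its image. Put
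$$A^+=A\otimes\Sym E_{j+1},\qquad Qe=z(e),$$
and map $A^+$ to $B$ using $b$. The cofiber of $A\to A^+$ is $(j+1)$-connective, and its cohomology in degree $-j-1$ is $E_{j+1}\otimes H^0(A)$. This surjects onto $H^{-j-1}(I[1])$ after inverting $x_\alpha$. So the fiber of $A^+\to B$ becomes $(j+1)$-connective. After $N$ steps we have (i).

By \ref{D1}, the complex $\LL_{X/\Spec A}$ is $(N+1)$-connective. It is perfect of Tor-amplitude in $[-N-1,0]$. Hence there is a triangle
\begin{equation}\label{eq:triangle}
\LL_A|_X\longrightarrow\LL_X\longrightarrow F[N+1]
\end{equation}
with $F$ an equivariant vector bundle. This gives (ii), as well as an exact sequence
\begin{equation}\label{eq:long}
0\to F\otimes S_\alpha\to E_N\otimes S_\alpha\to\ldots\to E_n\otimes S_\alpha\to P_n(A,S_\alpha)\to0.
\end{equation}

To arrange (iii), carry out this construction once, with $N=n+2$. The rank $\rho$ of $F$ is constant, since $\Z$ is connected. Let $X'\to X$ be the frame bundle of $F$. On $X'$, both $F$ and $\LL_{X'/X}$ are associated with representations of $G\times GL_\rho$. By \eqref{eq:triangle}, the complex $\LL_{X'}$ is therefore a finite iterated extension of shifts of bundles associated with representations.

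Take $X'$ as the presentation, and rename it $X$. Then $\LL_X\otimes S_\alpha$ has class zero in $\bar K(S_\alpha)$. Now repeat the construction for any $N\geq n+2$. By \eqref{eq:triangle}, the new module $F\otimes S_\alpha$ is stably free, and \eqref{eq:long} gives (iii).
\end{pf}

\subsection{Splitting off the acyclic part}

The next proposition is homotopy transfer, written in terms of algebras. Stable freeness is what allows it to be done on a Zariski neighborhood.

\begin{prop}\label{prop:normal}
Let $A$ be a model of length at most $N$, let $x\in R$ be a non-zero semi-invariant, and let $S$ be a quotient $G$-algebra of $H^0(A)[1/x]$. Let $1\leq j\leq N-2$. Assume that $\Omega(A,S)$ is pointwise exact in degrees $j<i<N$, and that $P_j(A,S)$ is stably free.

Then there are a shrinking $R_y=R[1/y]$ of $R[1/x]$ around $S$, projective $R_y$-modules $K_i$, and maps $K_i\to E_i\otimes R_y$, for $j\leq i\leq N$, such that $K_j\otimes S\to P_j(A,S)$ is an isomorphism and
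\begin{equation}\label{eq:normal}
A_{\leq N-1}[1/y]\ \cong\ C\otimes\Sym\Big(\bigoplus_{j<i<N}(K_i\oplus QK_i)\Big)\otimes\Sym(QK_N)
\end{equation}
as $G$-cdgas over $R_y$. Here $C$ is the subalgebra freely generated by $K_j$ over $A_{\leq j-1}[1/y]$, and $QK_i$ is a copy of $K_i$ in degree $1-i$, embedded by $Q$.
\end{prop}
\begin{pf}
The complex $E_N\otimes S\to\ldots\to E_j\otimes S$ splits. Choose a complement $\bar K_j$ to the image of $\partial$ in $E_j\otimes S$. For $j<i\leq N$, choose a complement $\bar K_i$ to the kernel of $\partial$ in $E_i\otimes S$. Then
$$E_i\otimes S=\bar K_i\oplus\partial\bar K_{i+1}\qquad(j\leq i<N).$$
Since $\bar K_j\cong P_j(A,S)$, induction shows that every $\bar K_i$ is stably free. By Lemma~\ref{lem:shrink}, we may shrink so that each $\bar K_i$ lifts to a projective module $K_i$. Its inclusion lifts to a map $K_i\to E_i\otimes R_y$. After shrinking again, the maps
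$$K_i\oplus K_{i+1}\longrightarrow E_i\otimes R_y,\qquad(c,c')\longmapsto c+\partial c'$$
are isomorphisms for $j\leq i<N$.

The element $Qc'-\partial c'$ is a polynomial in $E_1,\ldots,E_{i-1}$ over $R_y$. So the evident map from the right side of \eqref{eq:normal} to the left side is a triangular change of generators, and is an isomorphism. Finally, $C$ is preserved by $Q$, because $QK_j$ lies in degree $1-j$, and hence in $A_{\leq j-1}[1/y]$.
\end{pf}

\section{Sprays and path spaces}

In this section we prove the main theorem, in the following form.

\begin{thm}\label{thm:main}
Let $\Z$ be a divisorial derived stack of finite presentation and amplitude at most $n$, where $n\geq1$. There is an $L_\infty$-bundle $(\M,L,\lambda)$ of amplitude at most $n$, over a smooth divisorial stack $\M$ of finite type, such that
$$\Z\simeq\MC(\M,L,\lambda).$$
Moreover, $\M$ can be chosen to inherit from $\Z$ each of the following properties: being polarized, being Deligne-Mumford, and being a scheme.
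\end{thm}

A polarized scheme of finite type is quasi-projective. A polarized Deligne-Mumford stack of finite type is separated, with quasi-projective coarse moduli space \cite[Theorem~1.10, Corollary~2.5]{GIT}.

\subsection{The path space of a spray}

\begin{defn}
A \emph{spray of degree $j\geq1$} on a model $A$ is a finite-dimensional representation $V$, together with an equivariant linear map $v\mapsto D_v$ to the $R$-linear derivations of $A$ of degree $j$, such that
$$[Q,D_v]=0\quad\text{and}\quad[D_v,D_w]=0\qquad\text{for all }v,w\in V.$$
\end{defn}

For degree reasons, a spray restricts to every skeleton. Choose a basis of $V$, with corresponding derivations $D_a$. Let $t^a$ and $\theta^a$ be the dual bases in two copies of $V^\vee$, placed in degrees $1-j$ and $-j$ respectively. Extend $Q$ and the $D_a$ by zero on these variables, and put $\delta=\sum t^a\,\partial/\partial\theta^a$. Define
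$$A^V=\Big(A[t],\ Q+\sum t^aD_a\Big),\qquad \P^VA=\Big(A[t,\theta],\ Q+\delta+\sum t^aD_a\Big).$$

\begin{rmk}
Let $j=1$, and take straight lines as the geodesics of $V$. The derived path space $\P V$ of \cite[Section~4.2]{BLX} is then the trivial bundle $V\,dt$ over $V\times V$, with the velocity of the line as its section. We have
$$\Spec\P^VA=\{0\}\times_V\P V\times_V\Spec A^V,$$
which is the model used there for a homotopy fibered product. The exponential in the next proposition is parallel transport along these lines.
\end{rmk}

\begin{prop}\label{prop:path}
Let $V$ be a spray of degree $j$ on a model $A$.
\begin{items}
\item $A^V$ is a model, and $\P^VA$ is obtained from it by freely adjoining the variables $\theta^a$, with differentials $t^a$. Setting $t=0$ defines a surjection of cdgas $A^V\to A$.
\item There is an equivariant quasi-isomorphism $\varepsilon:A\to\P^VA$ which is the identity on $R$. The composition $H^0(A^V)\to H^0(\P^VA)\cong H^0(A)$ is given by $t=0$.
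\item For an $H^0(A)$-algebra $S$, the complex $\Omega(A^V,S)$ is obtained from $\Omega(A,S)$ by adding the summand $V^\vee\otimes S$ in degree $j-1$, and adding to the differential the map
$$\sigma:E_j\otimes S\longrightarrow V^\vee\otimes S,\qquad\sigma(e)=\sum t^a\otimes D_a(e).$$
\end{items}
\end{prop}
\begin{pf}
The derivation $\Xi=\sum\theta^aD_a$ of $A[t,\theta]$ is invariant and has degree zero. It is locally nilpotent, because the $D_a$ raise the degree in $A$. The spray identities give
$$[Q+\delta,\Xi]=\sum t^aD_a,\qquad\Big[\sum t^aD_a,\ \Xi\Big]=0.$$
Therefore
$$e^{-\Xi}(Q+\delta)e^{\Xi}=Q+\delta+\sum t^aD_a.$$
In particular the right side squares to zero, and (i) follows.

The same formula shows that $e^{-\Xi}$ is an isomorphism from $A\otimes(k[t,\theta],\delta)$ to $\P^VA$. The cohomology of $(k[t,\theta],\delta)$ is $k$. So the restriction $\varepsilon$ of $e^{-\Xi}$ to $A$ is a quasi-isomorphism. It fixes $R$, and setting $t=\theta=0$ gives a left inverse to it. This proves (ii).

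For (iii), let $e\in E_i$. If $i<j$, then $D_ae=0$. If $i>j$, then $t^aD_ae$ is a product of two elements which map to zero in $S$, so it does not contribute to $\Omega(A^V,S)$. The case $i=j$ gives $\sigma$.
\end{pf}

It follows that passing from $A$ to $A^V$ leaves the fiberwise homology of $\Omega$ unchanged in degrees greater than $j$, and replaces the homology in degree $j$ by a subspace. It does not change $P_i$ for $i\geq j$.

\subsection{Existence of sprays}

\begin{prop}\label{prop:spray}
Under the hypotheses of Proposition~\ref{prop:normal}, there is a spray $V$ of degree $j$ on $A_{\leq N-1}$ such that $\Omega\big((A_{\leq N-1})^V,S\big)$ is pointwise exact in degree $j$.
\end{prop}
\begin{pf}
Use the decomposition \eqref{eq:normal}. For $\varphi\in K_j^\vee=\Hom_{R_y}(K_j,R_y)$, let $D_\varphi$ be the $R_y$-linear derivation of degree $j$ which equals $\varphi$ on $K_j$ and vanishes on all the other generators in \eqref{eq:normal}. The map $\varphi\mapsto D_\varphi$ is equivariant and $R_y$-linear.

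These derivations send generators to $R_y$, so they commute with one another. The derivation $[Q,D_\varphi]$ has degree $j+1$, so it vanishes on the generators of $C$. It vanishes on $K_i$ and $QK_i$ for $i>j$ by construction. Hence $[Q,D_\varphi]=0$.

Choose a finite-dimensional subrepresentation $W\subset K_j^\vee$ which generates $K_j^\vee$ as a module. Since $R$ is a domain, $A_{\leq N-1}$ embeds in $A_{\leq N-1}[1/y]$. It has finitely many generators. So for large $d$, the derivations $y^dD_\varphi$ with $\varphi\in W$ preserve $A_{\leq N-1}$. Thus $V=y^dW$ is a spray on this algebra.

The subspace $V$ still generates $K_j^\vee$. Hence, at each closed point of $\Spec S$, the map $\sigma$ is injective on the fiber of $K_j\otimes S\cong P_j(A,S)$. That fiber contains the homology of $\Omega$ in degree $j$. The claim follows from Proposition~\ref{prop:path}(iii).
\end{pf}

\subsection{Composition of sprays}

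Let $\Z$ be connected, and fix a presentation $(X,G,x_1,\ldots,x_r)$ as in Proposition~\ref{prop:approx}. Put
$$m=n+r,\qquad\ell=nr.$$

\begin{prop}\label{prop:compose}
There are models $A_0,\ldots,A_\ell$ with the following properties.
\begin{items}
\item There is an equivariant $m$-open morphism $X\to\Spec A_0$. The $x_\alpha$ lift to semi-invariants in $A_0^0$, and the image of $X$ is the union of their non-vanishing loci.
\item $A_p=A_{p-1}^{V_p}$ for a spray $V_p$ of degree $j_p$, where $1\leq j_p\leq n$.
\item For every $\alpha$ there is a shrinking $A_\ell^0[1/y_\alpha]$ of $A_\ell^0[1/x_\alpha]$ around $S_\alpha$, such that $H^0(A_\ell)[1/y_\alpha]$ is smooth and $H^{-i}(A_\ell)[1/y_\alpha]=0$ for $0<i\leq m$.
\end{items}
\end{prop}

In (iii), we regard $S_\alpha$ as a quotient of $H^0(A_\ell)[1/x_\alpha]$ by setting all the variables $t$ equal to zero.

\begin{pf}
Each step will cost one degree of length, so we start with $N=m+2+\ell$. Let $B_0$ be the model given by Proposition~\ref{prop:approx} for this $N$. Order the $\ell$ pairs $(j,\alpha)$, with $1\leq j\leq n$ and $1\leq\alpha\leq r$, first by decreasing $j$ and then by increasing $\alpha$.

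We construct models $B_p$ inductively. When the $p$-th pair is $(j,\alpha)$, the model $B_{p-1}$ will have length at most $N-p+1$, and for every $\beta$:
\begin{enumerate}[label=(\alph*), topsep=3pt, itemsep=3pt, parsep=0pt]
\item $\Omega(B_{p-1},S_\beta)$ is pointwise exact in degrees $j<i<N-p+1$, and also in degree $j$ if $\beta<\alpha$;
\item $P_n(B_{p-1},S_\beta)$ is stably free.
\end{enumerate}
For $p=1$ this is Proposition~\ref{prop:approx}. In general, \eqref{eq:syzygy} shows that $P_j(B_{p-1},S_\alpha)$ is stably free. Since $N-p+1\geq n+2$, Proposition~\ref{prop:spray} applies with $S=S_\alpha$. It gives a spray $V_p$ of degree $j$ on the $(N-p)$-skeleton, and we set
$$B_p=\big((B_{p-1})_{\leq N-p}\big)^{V_p}.$$
Taking the skeleton does not change $P_n$, or the homology of $\Omega$ in degrees less than $N-p$. The spray makes $\Omega$ pointwise exact in degree $j$ over $S_\alpha$. By Proposition~\ref{prop:path}(iii), it preserves $P_n$ and the exactness already achieved over every $S_\beta$. This completes the inductive step.

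Put $A_p=(B_p)_{\leq m+2}$. Then (i) follows from Proposition~\ref{prop:approx}(i), and (ii) holds because sprays restrict to skeleta.

The last model $A_\ell=B_\ell$ has length at most $m+2$. The complex $\Omega(A_\ell,S_\alpha)$ is pointwise exact in degrees $0<i<m+2$, and $P_1(A_\ell,S_\alpha)$ is stably free. Apply Proposition~\ref{prop:normal} with $j=1$ and length $m+2$. The factor $C$ in \eqref{eq:normal} is the Koszul algebra of a section of $K_1^\vee$. Exactness in degree $1$ says that this section is transverse to zero at the points of $\Spec S_\alpha$. By Lemma~\ref{lem:shrink}(i), we may shrink so that it is transverse along its whole zero locus. Then $C$ is a resolution of the smooth algebra $H^0(C)$.

The second factor in \eqref{eq:normal} is quasi-isomorphic to $R_y$, and the third is generated in degree $-m-1$. So $(A_\ell)_{\leq m+1}[1/y]$ has smooth $H^0$, and its $H^{-i}$ vanishes for $0<i\leq m$. The algebra $A_\ell[1/y]$ has the same cohomology in this range, which proves (iii).
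\end{pf}

\subsection{Proof of Theorem~A}

The stack $\Z$ has finitely many connected components, and all the properties claimed for $\M$ are preserved by finite disjoint unions. So we may assume that $\Z$ is connected, and use Proposition~\ref{prop:compose}. Put
$$\Lambda=H^0(A_\ell),\qquad M_\alpha=\Spec\Lambda[1/y_\alpha],\qquad M=\bigcup_\alpha M_\alpha\subset\Spec\Lambda.$$

\paragraph{The base.}
The stack $\M=[M/G]$ is smooth and divisorial. It is polarized if $\Z$ is, because the weight of $y_\alpha$ is a positive power of that of $x_\alpha$.

Suppose that $\Z$ is Deligne-Mumford. The points of $M_\alpha$ with stabilizer of positive dimension form a closed invariant set disjoint from $\Spec S_\alpha$. We remove this set by shrinking, and then $\M$ is Deligne-Mumford. Now $G$ acts on the affine variety $M_\alpha$ with finite stabilizers, so the action is proper \cite[Corollary~2.5]{GIT}. The points with non-trivial stabilizer therefore form a closed invariant set. If $\Z$ is a scheme, we remove this set in the same way. Then $M_\alpha$ is a principal bundle over its affine quotient \cite[Proposition~0.9]{GIT}, and $\M$ is a scheme.

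\paragraph{The bundle.}
Define $G$-cdgas $\hat A_p$, with maps $A_p\to\hat A_p$, by descending induction. Start with $A_\ell\to\hat A_\ell=\Lambda$. Given $A_p\to\hat A_p$, set
$$\hat A_{p-1}=\hat A_p\otimes_{A_p}\P^{V_p}A_{p-1},$$
and use the composition
$$A_{p-1}\xrightarrow{\ \varepsilon\ }\P^{V_p}A_{p-1}\longrightarrow\hat A_{p-1}.$$
By Proposition~\ref{prop:path}(i), this step freely adjoins a copy of $V_p^\vee$ in degree $-j_p$. In particular, the tensor product is also the derived tensor product. Thus $\hat A_0$ is freely generated over $\Lambda$ in degrees $-n,\ldots,-1$. Its restriction to $M$ is an equivariant $L_\infty$-bundle with
$$L^j=\bigoplus_{j_p=j}V_p\otimes\O_M,\qquad1\leq j\leq n.$$
It descends to an $L_\infty$-bundle $(\M,L,\lambda)$ of amplitude at most $n$.

\paragraph{The equivalence.}
Let $\hat X_p$ be the open part of $\Spec\hat A_p$ lying over $M$, so that $\MC(\M,L,\lambda)=[\hat X_0/G]$. We regard $t_0X$ as a subscheme of each $t_0\Spec A_p$ by means of the immersions $t=0$. We claim that $\hat X_p\to\Spec A_p$ is $m$-open, with image containing $t_0X$.

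For $p=\ell$ this is Proposition~\ref{prop:compose}(iii). Assume it for $p$. The morphism $\hat X_{p-1}\to\Spec A_{p-1}$ is the base change of $\hat X_p\to\Spec A_p$ to $\Spec\P^{V_p}A_{p-1}$, followed by the equivalence given by $\varepsilon$. So it is $m$-open. Its image contains $t_0X$ by the last statement of Proposition~\ref{prop:path}(ii). This proves the claim.

The maps $\varepsilon$ fix the functions $x_\alpha$, and $x_\alpha$ divides $y_\alpha$. Hence the image of $\hat X_0$ lies in the union of the non-vanishing loci of the $x_\alpha$. By Proposition~\ref{prop:compose}(i), the two $m$-open morphisms
$$\hat X_0\longrightarrow\Spec A_0\longleftarrow X$$
therefore have the same image. It follows that $\tau_{\leq m}\hat X_0\simeq\tau_{\leq m}X$ equivariantly. Both derived schemes are of finite presentation, with cotangent complex of Tor-amplitude in $[-n,0]$. Since $m=n+r$, Lemma~\ref{lem:rigid} gives $[\hat X_0/G]\simeq[X/G]=\Z$. This completes the proof of Theorem~\ref{thm:main}. \hfill$\Box$

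\section{Applications}

\subsection{Kuranishi charts for schemes}

\begin{cor}\label{cor:scheme}
Let $Z$ be a derived scheme of finite presentation, and let $n\geq1$. The following are equivalent:
\begin{items}
\item $Z$ is quasi-projective of amplitude at most $n$;
\item $Z$ is the Maurer-Cartan locus of an $L_\infty$-bundle of amplitude at most $n$ over a smooth quasi-projective variety.
\end{items}
In particular, every quasi-smooth quasi-projective derived scheme is the derived zero locus of a section of a vector bundle on a smooth quasi-projective variety.
\end{cor}
\begin{pf}
Theorem~\ref{thm:main} shows that (i) implies (ii). Conversely, the cotangent complex of $\MC(M,L,\lambda)$ is an iterated extension of the pullbacks of $\Omega^1_M$ and of the $(L^i)^\vee[i]$. An ample line bundle on $M$ pulls back to a line bundle on $Z$ which is ample on $t_0Z$.
\end{pf}

\begin{cor}
Every quasi-projective local complete intersection scheme over $k$ is the zero scheme of a regular section of a vector bundle on a smooth quasi-projective variety.
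\end{cor}
\begin{pf}
Such a scheme is quasi-smooth as a derived scheme, so Corollary~\ref{cor:scheme} applies. The Koszul complex of the resulting section has cohomology only in degree zero. Hence the section is regular.
\end{pf}

\begin{rmk}\label{rmk:sharp}
A smooth separated variety is divisorial, since the complement of a dense affine open set is a divisor. The Maurer-Cartan locus of an $L_\infty$-bundle on it is then divisorial as well. So the hypothesis of Theorem~\ref{thm:main} is necessary for a chart on such a variety to exist. It cannot be replaced by a condition on the truncation alone: Annala \cite{An1} constructs derived schemes with projective truncation and no non-trivial line bundles.
\end{rmk}

\begin{rmk}
By Corollary~\ref{cor:scheme}, a perfect obstruction theory comes from a global chart on a smooth quasi-projective variety if and only if it comes from a quasi-smooth quasi-projective derived enhancement. Its virtual class is then a localized top Chern class \cite[Section~6]{BF}. The first-order holomorphic charts of \cite{OT} exist for all perfect obstruction theories on projective schemes, and we claim nothing about those without such an enhancement. Our ambient variety is in general not proper.
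\end{rmk}

\subsection{Moduli spaces}

\begin{thm}\label{thm:moduli}
Let $Y$ be a smooth projective variety of dimension $d\geq1$.
\begin{items}
\item The derived stack $\mathbb R\overline{\M}_{g,s}(Y,\beta)$ of stable maps is the derived zero locus of a section of a vector bundle on a smooth separated Deligne-Mumford stack with quasi-projective coarse moduli space.
\item The derived Quot scheme of a coherent sheaf on $Y$, with fixed Hilbert polynomial, is the Maurer-Cartan locus of an $L_\infty$-bundle of amplitude at most $d$ over a smooth quasi-projective variety.
\item The derived stack of Gieseker semistable sheaves on $Y$, with fixed Hilbert polynomial, is the Maurer-Cartan locus of an $L_\infty$-bundle of amplitude at most $\max(1,d-1)$ over a smooth polarized stack.
\end{items}
\end{thm}
\begin{pf}
In each case we check that the derived stack $\Z$ is polarized, and apply Theorem~\ref{thm:main}. Let $\pi$ be the projection from the universal curve, or from $Y\times\Z$, to $\Z$. Direct images of perfect complexes under $\pi$ are perfect, so they have determinants on $\Z$.

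(i) The stack $\Z$ is a quasi-smooth derived Deligne-Mumford stack \cite{STV}. Let $f$ be the universal map, and let $H=\omega_\pi(\sum p_i)\otimes f^*\O_Y(3)$. For large $e$, the sheaf $\pi_*H^{\otimes e}$ is a vector bundle on which all stabilizers act faithfully. Let $X$ be its frame bundle. Then $t_0X$ is an algebraic space, and it is affine over the coarse moduli space. That space is projective. The ample line bundle constructed on it in \cite[Section~4.3]{FP} is built from determinants of direct images of tautological bundles, and these are defined on $\Z$. Sections of its powers give the required affine cover.

(ii) The derived Quot scheme \cite{Adh} is of finite presentation. Its tangent complex at a quotient $\mathscr Q$ with kernel $\mathscr K$ is $R\Hom(\mathscr K,\mathscr Q)$, which lies in degrees $[0,d]$. For large $e$, the determinant of $\pi_*\mathscr Q(e)$ restricts to Grothendieck's ample line bundle on the classical Quot scheme.

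(iii) The stack $\Z$ is open in the derived stack of perfect complexes, so it is locally of finite presentation \cite{TV}. Its tangent complex at $\mathscr F$ is $R\Hom(\mathscr F,\mathscr F)[1]$, which lies in degrees $[-1,d-1]$. Let $h$ be the Hilbert polynomial, take $e'\gg e\gg0$, and let $X$ be the frame bundle of $\pi_*\mathscr F(e)$. By \cite[Theorem~4.3.3]{HL}, the scheme $t_0X$ is the GIT semistable locus of a projective scheme. The relevant invariant sections are sections of powers of
$$\big(\det\pi_*\mathscr F(e')\big)^{h(e)}\otimes\big(\det\pi_*\mathscr F(e)\big)^{-h(e')},$$
and this line bundle is defined on $\Z$.
\end{pf}

\end{document}
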